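\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbb{G}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\dg}{d_{\bG}}
\newcommand{\dcp}{d_{\mathrm{CP}}}
\newcommand{\capl}{(\mathrm{cap}_{\le})}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\PI}{\mathrm{PI}}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

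\begin{document}

\title{Poincar\'e inequality, heat kernel estimates\\ and quasisymmetric circle packings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that on a graph of polynomial growth that excludes a minor, the Poincar\'e inequality alone characterizes sub-Gaussian heat kernel estimates with spectral dimension two. No capacity bound is assumed. If the graph is planar, with no restriction on its faces, these conditions yield a quasisymmetric circle packing. We also show, with no assumption on volume growth, that a triangulation of the plane has a quasisymmetric circle packing if and only if it has bounded degree, is linearly locally connected and satisfies the elliptic Harnack inequality.

\vskip.2cm
\noindent{\it Keywords:} Quasisymmetry, Circle packing, Poincar\'e inequality, Harnack inequality, Excluded minor.

\vskip.2cm
\noindent{\it Subject Classification (MSC 2020):} 60J45, 30L10, 52C26, 05C83.
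\end{abstract}

\section{Introduction}

By the circle packing theorem, a planar graph can be realized as the tangency graph of a family of discs. Its vertex set then carries two metrics: the graph distance, and the Euclidean distance between centres. Murugan \cite{Mur1} discovered that the relation between them is governed by the simple random walk. He proved that, for a triangulation of the plane with polynomial growth, the two metrics are quasisymmetric exactly when the walk has sub-Gaussian estimates with spectral dimension two. He also showed that these estimates are equivalent to a Poincar\'e inequality together with an upper bound on the capacity of annuli.

In this work we show that the capacity bound is redundant. We also remove the hypotheses on the faces and, for the heat kernel estimates, replace planarity by the exclusion of any minor.

Unless it is called finite, a graph $\bG=(V,E_\bG)$ is infinite, connected, simple and locally finite. We write $\dg$ for the graph distance and $B(x,r)=\{y:\dg(x,y)<r\}$. A \emph{circle packing} of $\bG$ is a family of closed discs $(D_v)_{v\in V}$ in $\bR^2$ with disjoint interiors, in which $D_u$ touches $D_v$ precisely when $u\sim v$. We denote the centres by $z_v$ and the radii by $r_v$, and put $\dcp(u,v)=|z_u-z_v|$.

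\begin{definition}
A circle packing is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
\begin{equation}\label{e:qs}
\frac{\dcp(x,a)}{\dcp(x,b)}\le \eta\left(\frac{\dg(x,a)}{\dg(x,b)}\right)\qquad\text{for all }x,a,b\in V,\ b\ne x .
\end{equation}
Exchanging the two metrics gives an equivalent condition \cite{TV}.
\end{definition}

The graph has \emph{polynomial growth with exponent $d$} if $C^{-1}r^d\le|B(x,r)|\le Cr^d$ for all $x\in V$ and $r\ge1$. Such a graph has bounded degree. For $f:V\to\bR$ and $U\subset V$, let $\sE_U(f)$ be the sum of $(f(u)-f(v))^2$ over the edges $uv$ with $u,v\in U$, and let $\sE=\sE_V$. We write $f_U$ for the average of $f$ over a finite set $U$.

\begin{definition}
Let $\bG$ have polynomial growth with exponent $d$. It satisfies the \emph{Poincar\'e inequality} $\PI(\beta)$ if there are $C,M\ge1$ such that
\[
\sum_{y\in B(x,r)}|f(y)-f_{B(x,r)}|^2\le Cr^\beta\,\sE_{B(x,Mr)}(f)\qquad\text{for all }f,\ x\in V,\ r\ge1 .
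\]
It satisfies the \emph{sub-Gaussian estimate} $\HK(\beta)$ if $\beta\ge2$ and there are $c,C>0$ such that the transition probabilities of the simple random walk obey
\begin{align*}
p_n(x,y)&\le Cn^{-d/\beta}\exp\Big(-c\big(\dg(x,y)^\beta/n\big)^{1/(\beta-1)}\Big), && n\ge1,\\
(p_n+p_{n+1})(x,y)&\ge cn^{-d/\beta}\exp\Big(-C\big(\dg(x,y)^\beta/n\big)^{1/(\beta-1)}\Big), && n\ge1\vee \dg(x,y).
\end{align*}
The \emph{spectral dimension} is then $2d/\beta$, so it equals two when $\beta=d$.
\end{definition}

The full statements of our results are Theorems \ref{t:main} and \ref{t:tri}. Here are two consequences.

\begin{theorem}\label{t:intro1}
Let $\bG$ have polynomial growth with exponent $d$, and suppose that some finite graph is not a minor of $\bG$. Then the following are equivalent.
\begin{enumerate}[(a)]
\item $\bG$ satisfies the sub-Gaussian estimate $\HK(d)$.
\item $\bG$ satisfies the Poincar\'e inequality $\PI(d)$.
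\end{enumerate}
If these conditions hold and $\bG$ is planar, then $\bG$ has a quasisymmetric circle packing.
\end{theorem}

The second result involves no volume condition. A \emph{triangulation of the plane}, also called a one-ended planar triangulation, is the $1$-skeleton of a simplicial complex homeomorphic to $\bR^2$.

\begin{definition}
A graph satisfies the \emph{elliptic Harnack inequality} (EHI) if there is $C_H$ such that $\max_{B(x,r)}u\le C_H\min_{B(x,r)}u$ whenever $x\in V$, $r\ge1$ and $u:V\to[0,\infty)$ is harmonic at every vertex of $B(x,2r)$.

A graph is \emph{linearly locally connected} (LLC) if there is $\lambda\ge1$ such that, for all $x\in V$ and $r\ge1$, any two vertices outside $B(x,\lambda r)$ are joined by a path that avoids $B(x,r)$.
\end{definition}

\begin{theorem}\label{t:intro2}
A triangulation of the plane has a quasisymmetric circle packing if and only if it has bounded degree, is LLC and satisfies EHI.
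\end{theorem}

\begin{remark}
We compare these statements with \cite[Theorems 1.4 and 6.2]{Mur1}.
\begin{enumerate}[(a)]
\item Condition (c) of \cite[Theorem 6.2]{Mur1} is the Poincar\'e inequality together with the capacity bound $\capl$ of Definition \ref{d:cap}. By Theorem \ref{t:intro1}, the second half of that condition can be deleted.
\item The graphs in \cite{Mur1} have a good embedding with carrier $\bR^2$, so their faces have bounded size. Theorem \ref{t:intro1} assumes no embedding, and its last assertion allows unbounded and infinite faces.
\item Theorem \ref{t:intro2} prescribes neither the volume growth nor the spectral dimension. It follows that an LLC triangulation of the plane with polynomial growth can satisfy $\HK(\beta)$ only for $\beta=d$; see Remark \ref{r:main}.
\end{enumerate}
\end{remark}

We now discuss related work. The resistance conjecture asserts that volume doubling, a Poincar\'e inequality and the matching capacity upper bound imply sub-Gaussian estimates. Murugan \cite{Mur2} proved it for graphs of polynomial growth with $d<\beta+1$, and Eriksson-Bique \cite{Eri} recently proved it in general. For $\beta=2$ the capacity bound is automatic, and one recovers Delmotte's theorem \cite{Del}. For $\beta>2$ it is a hypothesis in both \cite{Mur2} and \cite{Eri}, and it cannot be omitted for general graphs. It also does not follow from planarity and polynomial growth: Ebrahimnejad and Lee \cite{EL} constructed planar graphs of polynomial growth whose annuli have unbounded capacity. Theorem \ref{t:intro1} shows that at the exponent $\beta=d$ it does follow from the Poincar\'e inequality, once a minor is excluded.

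The passage from lower bounds on modulus to quasisymmetry goes back to Heinonen and Koskela \cite{HK}. Bonk and Kleiner \cite{BK} used circle packings to uniformize Ahlfors regular Loewner spheres. Ntalampekos \cite{Nta} proved that doubling Loewner Riemannian spheres are quasispheres, quantitatively, and Romney \cite{Rom} showed that this fails for general metric spheres of finite area. For spaces with holes, see \cite{Bon,CE,HR}. Section \ref{s:qs} is a discrete relative of these works, and for triangulations of polynomial growth its conclusion is close to what their methods give. The additional points there are that the faces are arbitrary and that no doubling condition is assumed.

The main new step is Theorem \ref{t:cap}, which uses no embedding. An annulus of large capacity is crossed by a random path that is unlikely to use any given edge. If any two values of this path are joined by a unit flow of bounded energy, then a Hilbert space argument produces a diffuse measure on which every function of bounded energy is nearly constant. This contradicts a weighted form of the eigenvalue bounds of Spielman and Teng \cite{ST} and of Biswal, Lee and Rao \cite{BLR}.

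Section \ref{s:prelim} collects definitions and the results that we quote. Section \ref{s:cap} proves the capacity bound, and Section \ref{s:loew} relates the Loewner property to the Poincar\'e and Harnack inequalities. Section \ref{s:qs} treats circle packings. The main theorems are assembled in Section \ref{s:main}, and Section \ref{s:ex} shows that several hypotheses cannot be dropped.

\section{Preliminaries}\label{s:prelim}

In Sections \ref{s:prelim}--\ref{s:qs}, all degrees of $\bG$ are at most $D$. The one exception is Proposition \ref{p:converse}, where this is part of the conclusion. A set of vertices is \emph{connected} if it induces a connected subgraph. Diameters of vertex sets refer to $\dg$.

\subsection{Capacity}

Orient the edges arbitrarily and put $\nabla f(e)=f(e^+)-f(e^-)$. Then $\sE(f)=\|\nabla f\|^2$ in $\ell^2(E_\bG)$, and we write $\sE(f,g)=\langle\nabla f,\nabla g\rangle$. For nonempty $E,F\subset V$ let
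\[
\Capa(E,F)=\inf\{\sE(f): f=1\text{ on }E,\ f=0\text{ on }F\},
\]
which is infinite if $E\cap F\neq\emptyset$. One may restrict to $0\le f\le1$. The Cauchy--Schwarz inequality along a geodesic gives
\begin{equation}\label{e:triv}
\Capa(E,F)\ge 1/\dg(E,F).
\end{equation}

\begin{definition}\label{d:cap}
The graph satisfies $\capl$ if there is $C_0$ such that
\[
\Capa\big(B(x,r),B(x,2r)^c\big)\le C_0\qquad\text{for all }x\in V,\ r\ge1 .
\]
It has the \emph{Loewner property} if there is $\phi:(0,\infty)\to(0,1]$ such that $\Capa(E,F)\ge\phi(t)$ for all finite connected sets $E,F$ with $\dg(E,F)\le t\,(\diam E\wedge\diam F)$.
\end{definition}

Thus $\capl$ is a lower bound on effective resistances, while the Loewner property is an upper bound.

\begin{lemma}\label{l:series}
If $\capl$ holds, then $\Capa(B(x,r),B(x,4^kr)^c)\le C_0/k$ for all $x\in V$, $r\ge1$ and integers $k\ge1$.
\end{lemma}
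\begin{proof}
Average the optimal functions for the pairs $B(x,4^jr)$, $B(x,2\cdot4^jr)^c$ with $0\le j<k$. Their gradients have disjoint supports.
\end{proof}

\begin{lemma}\label{l:path}
Let $E,F$ be disjoint and nonempty, with $E$ finite. There is a random self-avoiding path $\gamma$ from $E$ to $F$, taking finitely many values, such that
\[
\sum_{e\in E_\bG}\bP(e\in\gamma)^2\le 2/\Capa(E,F).
\]
\end{lemma}
\begin{proof}
By compactness of $[0,1]^V$, the capacities computed in an exhausting sequence of finite connected subgraphs increase to $\Capa(E,F)$. Choose a subgraph in which the capacity is at least half of this value. Its unit current flow from $E$ to $F$ has energy at most $2/\Capa(E,F)$. This flow is acyclic, so it is an average of unit flows along self-avoiding paths that follow its direction; see \cite[Chapters 2 and 3]{LP}.
\end{proof}

\subsection{Heat kernel estimates}

We use the following parts of \cite[Theorem 3.1]{GT} and \cite[Theorem 1.5]{BB}.

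\begin{theorem}\label{t:gt}
Let $\bG$ have polynomial growth with exponent $d$.
\begin{enumerate}[(i)]
\item $\HK(\beta)$ implies EHI and $\PI(\beta)$.
\item Suppose that $d\ge2$ and that EHI holds. Suppose also that, for each $M\ge2$, the quantity $\Capa(B(x,r),B(x,Mr)^c)$ is bounded above and below by positive constants independent of $x\in V$ and $r\ge1$. Then $\HK(d)$ holds.
\end{enumerate}
\end{theorem}

\subsection{Excluded minors}

A graph has a \emph{$K_h$ minor} if it contains $h$ disjoint connected sets, any two of which are joined by an edge. A graph that excludes some finite minor has no $K_h$ minor for large $h$. Planar graphs have no $K_5$ minor. We need the decomposition theorem of Klein, Plotkin and Rao in its usual padded form; see \cite{KPR,FT} and \cite[Section 4]{BLR}.

\begin{theorem}\label{t:kpr}
For every $h$ there is $\alpha_h\ge1$ with the following property. Let $\varrho$ be the path metric of a finite connected graph with positive edge lengths and no $K_h$ minor, and let $\Delta>0$. There is a random partition of the vertices into parts of $\varrho$-diameter at most $\Delta$ in which each vertex $x$ is \emph{padded} with probability at least $1/2$. Here padded means that the $\varrho$-ball of radius $\Delta/\alpha_h$ about $x$ lies in one part.
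\end{theorem}

\subsection{Circle packings of finite triangulations}\label{ss:cp}

The Koebe--Andreev--Thurston theorem states that a finite simple triangulation of the sphere has a circle packing in the Riemann sphere \cite{Ste}. The components of the complement of the discs are curvilinear triangles, called \emph{interstices}, one for each face.

Suppose that $\infty$ lies in an interstice, and call the corresponding face the \emph{outer face}. The segments between centres of tangent discs then draw the triangulation in $\bR^2$, and every other face becomes a Euclidean triangle. The \emph{ring lemma} \cite{RS} states that if $v$ has degree at most $k$ and is not on the outer face, then $r_u\ge c(k)r_v$ for all $u\sim v$, where $c(k)>0$.

\section{Capacity bounds in graphs with an excluded minor}\label{s:cap}

The exclusion of a minor enters only through the following property.

\begin{definition}\label{d:split}
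The graph $\bG$ has the \emph{splitting property} if there is $\kappa\in(0,1)$ such that, for every finitely supported probability measure $m$ on $V$ with $\max_v m(v)\le\kappa$, some $f:V\to\bR$ satisfies
\[
\sE(f)\le1\qquad\text{and}\qquad I_m(f):=\sum_{x,y}|f(x)-f(y)|\,m(x)m(y)\ge\kappa .
\]
\end{definition}

The next proposition is a weighted $L^1$ version of the main estimate of \cite{BLR}, and we prove it by their method. Step 3 is Rabinovich's argument \cite{Rab}, and double subdivisions are used in a similar way in \cite{KL}. See \cite{LLYZ} for related bounds on Steklov eigenvalues.

\begin{prop}\label{p:split}
If $\bG$ is quasi-isometric to a bounded degree graph with no $K_h$ minor for some $h$, then $\bG$ has the splitting property.
\end{prop}
\begin{proof}
A quasi-isometry $\Phi$ between bounded degree graphs has fibres of bounded size and satisfies $\sE(f\circ\Phi)\le C\sE(f)$. By pushing $m$ forward, we may therefore assume that $\bG$ itself has no $K_h$ minor.

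Let $\max_v m(v)\le 1/(4h^2)$, and let $H$ be a finite connected subgraph containing the support of $m$. A \emph{routing} assigns to each ordered pair $(x,y)$ of vertices of $H$ a random self-avoiding path in $H$ from $x$ to $y$. Its \emph{congestion} at a vertex $v$ is the probability that the path visits $v$, when $x$ and $y$ are independent with law $m$. The congestion vectors form a compact convex set. Let $\omega$ be its element of least $\ell^2$ norm.

\emph{Step 1: $\|\omega\|\ge1/(2h^2)$.}
Let $K$ be the graph $K_h$ with every edge subdivided into three edges. It has fewer than $2h^4$ pairs of edges. Place the vertices of $K$ in $H$ independently with law $m$. Given their positions, choose independent paths for the edges of $K$ from a routing with congestion $\omega$. Two edges of $K$ without a common endpoint receive independent paths, which meet with probability at most $\|\omega\|^2$. If $\|\omega\|<1/(2h^2)$, there is thus an outcome in which no such pair of paths meets.

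In this outcome, let $A_i$ be the union of the paths of the edges at the $i$th vertex of $K_h$. The sets $A_i$ are connected and disjoint. The path of the middle edge between $i$ and $j$ meets $A_i$ and $A_j$. It misses every other $A_k$ and every other middle path. Taking a minimal subpath from $A_i$ to $A_j$ for each pair, we obtain a $K_h$ minor, a contradiction.

\emph{Step 2: a metric.}
Put $w=\omega/\|\omega\|$, and give the edge $uv$ the length $w(u)+w(v)+|E_H|^{-1/2}$. The squares of the lengths sum to at most $3(D+1)$. Let $\varrho$ be the resulting path metric on $H$, and let
\[
\overline\varrho=\sum_{x,y}\varrho(x,y)\,m(x)m(y).
\]
Let $\omega'$ be the congestion of a routing along $\varrho$-geodesics. The minimality of $\omega$ gives $\langle\omega',w\rangle\ge\|\omega\|$. The sum of $w$ along a geodesic from $x$ to $y$ is at most $\varrho(x,y)$ if $x\ne y$, and at most $1$ if $x=y$. Hence
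\[
\overline\varrho\ \ge\ \|\omega\|-\max_v m(v)\ \ge\ 1/(4h^2).
\]

\emph{Step 3: a function.}
We take $f=\varrho(\cdot,S)$ for a suitable set $S$. The energy of any such function on $H$ is at most $3(D+1)$.

Suppose first that some $S$ of $\varrho$-diameter at most $\overline\varrho/2$ has $m(S)\ge1/8$. Since $\varrho(x,y)\le f(x)+f(y)+\overline\varrho/2$, we have $\int f\,dm\ge\overline\varrho/4$. Therefore $I_m(f)\ge m(S)\int f\,dm\ge\overline\varrho/32$.

Otherwise apply Theorem \ref{t:kpr} with $\Delta=\overline\varrho/2$, and fix a partition whose set $P$ of padded vertices has $m(P)\ge1/2$. Every part has mass less than $1/8$, so some union $S$ of parts satisfies $1/8\le m(S\cap P)\le1/4$. Then $m(P\setminus S)\ge1/4$, and $f\ge\overline\varrho/(2\alpha_h)$ on $P\setminus S$. Therefore $I_m(f)\ge\overline\varrho/(64\alpha_h)$.

After rescaling, we have a function on $H$ with energy at most $1$ and $I_m(f)\ge c(h,D)>0$. Normalize it to vanish at a fixed vertex, let $H$ increase to $\bG$, and take a pointwise subsequential limit.
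\end{proof}

\begin{theorem}\label{t:cap}
Let $\bG$ have the splitting property. If $\bG$ has the Loewner property, or if $\bG$ satisfies EHI, then $\capl$ holds.
\end{theorem}

The assertion about EHI is a scale-invariant relative of the theorem of Benjamini and Schramm \cite{BS} that transient planar graphs of bounded degree carry nonconstant bounded harmonic functions. For the other assertion we need a lemma, proved by a variance decrement of the kind familiar from regularity lemmas. We write $\bE_\Omega$ for expectation conditioned on an event $\Omega$.

\begin{lemma}\label{l:hilbert}
Let $A\ge1$, $\delta\in(0,1)$ and $p=(\delta/(4A))^{A^2/\delta^2}$. Let $X$ be a random vector in a real Hilbert space, taking finitely many values, with $\|X\|\le A$. Then there is an event $\Omega$ with $\bP(\Omega)\ge p$ such that
\begin{equation}\label{e:hilbert}
\bE_\Omega\big|\langle X-\bE_\Omega X,w\rangle\big|\le\delta\qquad\text{whenever }\|w\|\le1 .
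\end{equation}
\end{lemma}
\begin{proof}
Put $v(\Omega)=\bE_\Omega\|X-\bE_\Omega X\|^2\in[0,A^2]$. Suppose that \eqref{e:hilbert} fails for some $\Omega$ and $w$, and let $Y=\langle X-\bE_\Omega X,w\rangle$. Split $\Omega$ into $\Omega_+=\Omega\cap\{Y>0\}$ and $\Omega_-=\Omega\cap\{Y\le0\}$, with conditional probabilities $q_\pm$. Since $|Y|\le2A$, $\bE_\Omega Y=0$ and $\bE_\Omega|Y|>\delta$, we have $q_\pm\ge\delta/(4A)$. Moreover,
\[
v(\Omega)-\sum_\pm q_\pm v(\Omega_\pm)=\sum_\pm q_\pm\|\bE_{\Omega_\pm}X-\bE_\Omega X\|^2\ge\Big(\sum_\pm q_\pm|\bE_{\Omega_\pm}Y|\Big)^2=(\bE_\Omega|Y|)^2>\delta^2 .
\]
So passing to one of $\Omega_\pm$ lowers $v$ by more than $\delta^2$. Starting from the whole probability space, this can be done at most $A^2/\delta^2$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cap}]
Fix $x\in V$ and $r\ge1$, and let $\Lambda=\Capa(B(x,r),B(x,2r)^c)$.

\emph{Case 1: the Loewner property holds.}
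Let $\gamma$ be a random path from $B(x,r)$ to $B(x,2r)^c$ given by Lemma \ref{l:path}, and let $s(\gamma)$ be its first vertex. Put $\varepsilon=(2/\Lambda)^{1/2}$ and $\osc_\gamma f=\max_\gamma f-\min_\gamma f$. For every vertex $v$ and every $f$ with $\sE(f)\le1$,
\begin{equation}\label{e:diffuse}
\bP(s(\gamma)=v)\le\sum_{e\ni v}\bP(e\in\gamma)\le D\varepsilon,\qquad
\bE\osc_\gamma f\le\sum_e\bP(e\in\gamma)|\nabla f(e)|\le\varepsilon .
\end{equation}

Any two values $\gamma_1,\gamma_2$ of $\gamma$ have diameter at least $r$ and lie within distance $2r$ of each other. Hence $\Capa(\gamma_1,\gamma_2)\ge\phi(2)$. If they are disjoint, choose a random path from $\gamma_1$ to $\gamma_2$ by Lemma \ref{l:path}. If they meet, choose the trivial path at a common vertex. Let $\theta(\gamma_1,\gamma_2)\in\ell^2(E_\bG)$ be the expectation of the unit flow along the chosen path. Then
\[
\|\theta(\gamma_1,\gamma_2)\|\le A:=(2/\phi(2))^{1/2}.
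\]
Since $\langle\theta(\gamma_1,\gamma_2),\nabla f\rangle$ is the expected increment of $f$ along the chosen path,
\begin{equation}\label{e:flow}
\big|\langle\theta(\gamma_1,\gamma_2),\nabla f\rangle-f(s(\gamma_2))+f(s(\gamma_1))\big|\le\osc_{\gamma_1}f+\osc_{\gamma_2}f .
\end{equation}

Let $\gamma'$ be an independent copy of $\gamma$, and set $X=\bE[\theta(\gamma',\gamma)\mid\gamma]$. Then $X$ is a function of $\gamma$, it does not depend on $f$, and $\|X\|\le A$. Averaging \eqref{e:flow} over the first path and using \eqref{e:diffuse}, we obtain
\begin{equation}\label{e:linear}
\big|f(s(\gamma))-\bE f(s(\gamma'))-\langle X,\nabla f\rangle\big|\le\osc_\gamma f+\varepsilon\qquad\text{whenever }\sE(f)\le1 .
\end{equation}

Apply Lemma \ref{l:hilbert} with $\delta=\kappa/4$, and let $m$ be the law of $s(\gamma)$ conditioned on the resulting event $\Omega$. By \eqref{e:diffuse}, $\max_v m(v)\le D\varepsilon/p$. Given $f$ with $\sE(f)\le1$, put $c_f=\bE f(s(\gamma'))+\langle\bE_\Omega X,\nabla f\rangle$. Then \eqref{e:hilbert}, \eqref{e:diffuse} and \eqref{e:linear} give
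\[
I_m(f)\le2\int|f-c_f|\,dm\le2\Big(\frac\kappa4+\frac\varepsilon p+\varepsilon\Big)\le\frac\kappa2+\frac{4\varepsilon}p .
\]
If $\varepsilon<\kappa p/(8D)$, the measure $m$ contradicts the splitting property. Therefore $\Lambda\le128D^2/(\kappa p)^2$, and $p$ depends only on $\kappa$ and $\phi(2)$.

\emph{Case 2: EHI holds.}
We may assume $\Lambda\ge D/\kappa$. Let $g$ be the optimal function for $\Lambda$. It takes values in $[0,1]$ and is harmonic on $B(x,2r)\setminus B(x,r)$. Define
\[
m(v)=\Lambda^{-1}\sum_{w\sim v}\big(g(v)-g(w)\big)\in[0,\kappa],\qquad v\in B(x,r).
\]
For every $f_0$ vanishing outside $B(x,2r)$, summation by parts gives $\Lambda\int f_0\,dm=\sE(f_0,g)$. Taking $f_0=g$ shows that $m$ is a probability measure. Applying the identity to $|f_0|$ gives
\begin{equation}\label{e:trace}
\int|f_0|\,dm\le\Lambda^{-1/2}\sE(f_0)^{1/2}.
\end{equation}

Take $f$ from the splitting property, subtract an $m$-median, and pass to the positive or negative part. We obtain $f\ge0$ with $\sE(f)\le1$, $m(\{f=0\})\ge1/2$ and $\int f\,dm\ge\kappa/4$. Let $u$ be harmonic on $B(x,2r)$ and equal to $f$ elsewhere. Then $u\ge0$ and $\sE(f-u)\le\sE(f)\le1$. By \eqref{e:trace}, $\int|f-u|\,dm\le\Lambda^{-1/2}$. Consequently
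\[
\frac\kappa4-\Lambda^{-1/2}\le\max_{B(x,r)}u\le C_H\min_{B(x,r)}u\le2C_H\Lambda^{-1/2},
\]
so $\Lambda\le16(1+2C_H)^2/\kappa^2$.
\end{proof}

\section{The Loewner property}\label{s:loew}

No minor is excluded in this section. The arguments are discrete forms of known ones, and we give them in the generality that we need. The first follows \cite[Section 5]{HK}; compare the capacity lower bound in \cite{Mur2}.

\begin{prop}\label{p:pi}
If $\bG$ has polynomial growth with exponent $d$ and satisfies $\PI(d)$, then it has the Loewner property.
\end{prop}
\begin{proof}
If $B(y,s)\subset B(x,r)$ and $r,s\ge1$, the hypotheses give
\begin{equation}\label{e:avg}
|f_{B(y,s)}-f_{B(x,r)}|^2\le C(r/s)^d\,\sE_{B(x,Mr)}(f).
\end{equation}
Let $E,F$ be disjoint finite connected sets, let $n=\diam E\wedge\diam F$, and suppose $\dg(E,F)\le tn$. Let $f=1$ on $E$ and $f=0$ on $F$. Choose $x\in E$ and $x'\in F$ with $\dg(x,x')\le tn$. Put $k=\lceil n/2\rceil$, $J=\lfloor\log_2k\rfloor$ and $B^*=B(x,(t+2)n)$.

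Since $E$ is connected, it contains vertices $y_0,\dots,y_k$ with $\dg(x,y_i)=i$. We have $f_{B(y_i,1)}=1$, $B(y_i,2^J)\subset B^*$ and $2^J\ge n/4$. Telescoping with \eqref{e:avg} yields
\[
|1-f_{B^*}|\le C\sum_{j=1}^J\sE_{B(y_i,M2^j)}(f)^{1/2}+C(t)\,\sE(f)^{1/2}.
\]
For fixed $j$, a vertex lies in at most $3M2^j$ of the balls $B(y_i,M2^j)$. Averaging over $i$ and using the Cauchy--Schwarz inequality, we get
\[
|1-f_{B^*}|\le\Big(C\sum_{j=1}^J(3M2^j/k)^{1/2}+C(t)\Big)\sE(f)^{1/2}\le C'(t)\,\sE(f)^{1/2}.
\]
The same argument with $x'$ and $F$, and the same ball $B^*$, gives $|f_{B^*}|\le C'(t)\sE(f)^{1/2}$. Hence $\sE(f)\ge(2C'(t))^{-2}$.
\end{proof}

In the next proposition, the proof of EHI uses the maximum principle and the logarithmic Caccioppoli inequality as in \cite{Mur2}. The proof of LLC is similar to that of \cite[Proposition 3.4]{Mur1}.

\begin{prop}\label{p:ehi}
If $\bG$ has the Loewner property and satisfies $\capl$, then it satisfies EHI and is LLC. Moreover, for each $M\ge2$ there is $c_M>0$ such that
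\begin{equation}\label{e:twosided}
c_M\le\Capa\big(B(x,r),B(x,Mr)^c\big)\le C_0\qquad\text{for all }x\in V,\ r\ge1 .
\end{equation}
\end{prop}
\begin{proof}
Fix an integer $k\ge1$ with $C_0/k\le\phi(2)/4$, and put $K=3\cdot4^k+1$.

\emph{EHI.} Let $u:V\to(0,\infty)$ be harmonic on $B(x,2Kr)$, where $r\ge1$. Let $\chi$ be the optimal function for $\Capa(B(x,Kr),B(x,2Kr)^c)$. Then $\sE(u,\chi^2/u)=0$, so
\begin{equation}\label{e:log}
C_0\ge\sE(\chi)-\sE(u,\chi^2/u)=\sum_{ab\in E_\bG}u(a)u(b)\Big(\frac{\chi(a)}{u(a)}-\frac{\chi(b)}{u(b)}\Big)^2\ge\sE_{B(x,Kr)}(\log u).
\end{equation}
The last step uses $(s-t)^2/(st)\ge(\log s-\log t)^2$.

Let $y,z\in B(x,r)$ with $u(y)>u(z)$. By the maximum principle there are paths $E\subset\{u\ge u(y)\}$ from $y$ and $F\subset\{u\le u(z)\}$ from $z$ that leave $B(x,2r)$. Stop them at their first exit, so that they lie in $B(x,3r)$. Both have diameter at least $r$, and hence $\Capa(E,F)\ge\phi(2)$.

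Let $f$ be the truncation to $[0,1]$ of $\log(u/u(z))/\log(u(y)/u(z))$. By Lemma \ref{l:series} there is $\psi:V\to[0,1]$, equal to $1$ on $B(x,3r)$ and to $0$ off $B(x,3\cdot4^kr)$, with $\sE(\psi)\le\phi(2)/4$. Using \eqref{e:log},
\[
\phi(2)\le\sE(f\psi)\le2\sE_{B(x,Kr)}(f)+2\sE(\psi)\le\frac{2C_0}{\log^2(u(y)/u(z))}+\frac{\phi(2)}2 .
\]
This bounds $u(y)/u(z)$. By adding small constants, we get the Harnack inequality for nonnegative functions, with $B(x,2Kr)$ in place of $B(x,2r)$.

For $r\ge4K$, EHI follows by applying this to a chain of boundedly many balls of radius $r/(2K)$ along a geodesic from $x$. For $r<4K$ it follows from the inequality $u(a)\le Du(b)$, valid when $a\sim b$ and $u$ is harmonic at $b$.

\emph{LLC.} Suppose that $y,z\notin B(x,4^{k+1}r)$ lie in different components of $B(x,r)^c$, and let $U$ be the component of $y$. Put $n=\lceil4^kr\rceil$. Let $E$ and $F$ be the parts of geodesics from $x$ to $y$ and to $z$ at distance between $n$ and $2n$ from $x$. Then $\Capa(E,F)\ge\phi(2)$. Let $\psi$ be optimal for $\Capa(B(x,r),B(x,4^kr)^c)$. The function $(1-\psi)\mathbf 1_U$ equals $1$ on $E$ and $0$ on $F$, and its energy is at most $\sE(\psi)\le\phi(2)/4$. This is a contradiction.

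\emph{Capacity.} The upper bound in \eqref{e:twosided} follows from $\capl$. For $r<2$, the lower bound follows from \eqref{e:triv}. For $r\ge2$, take a geodesic ray from $x$. Let $E$ be its part in $B(x,r)$, and let $F$ be its part at distance between $\lceil Mr\rceil$ and $2\lceil Mr\rceil$ from $x$. The capacity in \eqref{e:twosided} is at least $\Capa(E,F)\ge\phi(4M)$.
\end{proof}

We say that $\bG$ is \emph{generated by short cycles} if there is $k_0\ge3$ such that the edge set of every cycle is a sum modulo $2$ of finitely many cycles of length at most $k_0$. A triangulation of the plane has this property with $k_0=3$. The parity argument below is due to Tim\'ar \cite{Tim}.

\begin{prop}\label{p:dual}
If $\bG$ is generated by short cycles, is LLC and satisfies $\capl$, then it has the Loewner property.
\end{prop}
\begin{proof}
Let $E,F$ be disjoint finite connected sets, let $n=\diam E\wedge\diam F$, and let $\sigma$ be a path from $E$ to $F$ of length at most $tn$. Let $f:V\to[0,1]$ equal $1$ on $E$ and $0$ on $F$. Put $r=n/(6\lambda)$. By \eqref{e:triv} we may assume $r\ge1$.

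Cover $\sigma$ by at most $6\lambda t+1$ balls $B(x_i,r)$, and let $\psi_i$ be optimal for $\Capa(B(x_i,r),B(x_i,2r)^c)$. Define
\[
q(e)=\sum_i\ \sum_{e':\,\dg(e,e')\le k_0}|\nabla\psi_i(e')| .
\]
By $\capl$ and the degree bound, $\|q\|\le C(t)$.

Fix $s\in(0,1)$. Let $U$ be the component of $\{f>s\}$ containing $E$, and let $W$ be the component of $U^c$ containing $F$. Both $W$ and $W^c$ are connected. Let $\Pi$ be the set of edges between them, and let $S$ be the set of endpoints of these edges. Every edge of $\Pi$ has endpoints $a,b$ with $f(a)\le s<f(b)$.

We claim that any two vertices of $S$ are joined by a chain in $S$ with steps of length at most $k_0$. If not, $\Pi$ splits into nonempty sets $\Pi'$ and $\Pi''$ such that no cycle of length at most $k_0$ has edges in both. Every cycle has an even number of edges in $\Pi$. So every short cycle, and therefore every cycle, has an even number of edges in $\Pi'$. But $W$ and $W^c$ are connected, so some cycle has exactly one edge in each of $\Pi'$ and $\Pi''$. This proves the claim.

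The set $S$ contains a vertex $y$ of $\sigma$, say $y\in B(x_i,r)$. Each of $E$ and $F$ has a vertex outside $B(y,n/2)=B(y,3\lambda r)$. By LLC these two vertices are joined by a path avoiding $B(y,3r)$, and this path uses an edge of $\Pi$. Thus $S$ also meets $B(x_i,2r)^c$. By the claim, some self-avoiding path from $B(x_i,r)$ to $B(x_i,2r)^c$ stays within distance $k_0$ of $S$. It follows that $\sum_{e\in\Pi}q(e)\ge1$.

Hence, for every $s\in(0,1)$, the sum of $q$ over the edges $ab$ with $f(a)\le s<f(b)$ is at least $1$. Integrating in $s$ gives
\[
1\le\sum_eq(e)|\nabla f(e)|\le C(t)\,\sE(f)^{1/2}.\qedhere
\]
\end{proof}

\section{Quasisymmetry of circle packings}\label{s:qs}

\begin{theorem}\label{t:qs}
Every planar graph of bounded degree with the Loewner property has a quasisymmetric circle packing.
\end{theorem}

A general planar graph has many circle packings, so we first select a suitable one. The following notion takes the place of the good embeddings used in \cite{Mur1}.

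\begin{definition}
A circle packing is \emph{tame} if there is $L\ge1$ such that:
\begin{enumerate}[(T1)]
\item $\dcp(v,u)\le L\,\dcp(v,w)$ whenever $u\sim v$ and $w\ne v$;
\item for $x\ne y$, the component of $x$ in $\{v:\dcp(x,v)\le L\,\dcp(x,y)\}$ contains $y$ or is infinite;
\item if $\dcp(x,y)>Lr_x$, the component of $y$ in $\{v:\dcp(x,v)\ge\dcp(x,y)/L\}$ is infinite.
\end{enumerate}
\end{definition}

\subsection{Existence of tame packings}

We fill each face with a ring of discs around one central disc. This is a discrete version of making the holes of a carpet round, as in \cite{Bon}. The next lemma lets us go around the central discs.

\begin{lemma}\label{l:conn}
Consider the packing of a finite simple triangulation of the sphere. Fix a set of pairwise non-adjacent vertices, called \emph{hubs}, and a closed round disc $Q$ in the Riemann sphere. Then the non-hub vertices whose discs meet $Q$ form a connected set.

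The same holds, with no hubs, for a locally finite packing of a triangulation of the plane in which the discs and the interstices of the faces cover $\bR^2$.
\end{lemma}
\begin{proof}
Join two of the discs in question by a curve in $Q$, avoiding $\infty$ in the second case. The closed hub discs are disjoint, and the boundary of each meets $Q$ in a connected set. For each hub in turn, replace the part of the curve between its first and last visits to the hub disc by a boundary arc lying in $Q$. The new curve avoids the open hub discs.

Consider a maximal open time interval during which the curve lies in no non-hub disc. Every point of tangency belongs to a non-hub disc. So during this interval the curve stays in one interstice, together with the side of that interstice on a hub, if there is one. The non-hub discs met at the two ends of the interval therefore belong to one face, and are equal or adjacent. Hence the finitely many non-hub discs met by the curve form a connected set.
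\end{proof}

\begin{prop}\label{p:tame}
Every planar graph of bounded degree has a tame circle packing, with $L$ depending only on $D$.
\end{prop}
\begin{proof}
\emph{Step 1: finite triangulations.}
Fix $o\in V$. For $n\ge3$, draw the subgraph $\bG_n$ induced by $B(o,n)$ in the sphere. Consider a face with boundary walk $v_1,\dots,v_k$, where vertices may repeat and indices are cyclic. Inside it place a cycle of new vertices $a_1,b_1,\dots,a_k,b_k$. Join $a_i$ to $v_i$, and join $b_i$ to $v_i$ and $v_{i+1}$. Finally join the whole cycle to one further new vertex, a hub.

Doing this in every face produces a simple triangulation $T_n$ that contains $\bG_n$ as an induced subgraph. Its hubs are pairwise non-adjacent, and its other vertices have degree at most $4D$. Put $\pi(a_i)=\pi(b_i)=v_i$, and $\pi(v)=v$ on $\bG_n$. Then $\pi$ sends adjacent non-hub vertices to equal or adjacent vertices of $\bG$.

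Pack $T_n$ with $z_o=0$ and $r_o=1$, taking as outer face a triangle $v_ia_ib_i$ with $\dg(o,v_i)=n-1$. Call a vertex $v$ of $T_n$ \emph{inner} if it is not a hub and $\dg(o,\pi(v))\le n-2$. If $v$ is inner, so is $\pi(v)$. By the ring lemma there is $c=c(D)\in(0,1)$ such that $r_u\ge cr_v$ whenever $v$ is inner and $u\sim v$. With $C_1=1+1/c$, we get
\begin{equation}\label{e:edge}
|z_u-z_v|\le C_1r_v\qquad\text{for adjacent inner vertices }u,v .
\end{equation}

\emph{Step 2: separation.}
Let $v$ be inner, let $vuw$ be a face, and let $\zeta=(1-\tau)z_u+\tau z_w$ with $0\le\tau\le1$. The sides of the triangle are sums of radii, so
\[
|\zeta-z_v|^2=r_v^2+2r_v\big((1-\tau)r_u+\tau r_w\big)+\big((1-\tau)r_u-\tau r_w\big)^2\ge(1+2c)r_v^2 .
\]
Thus the polygon formed by the triangles at $v$ contains the disc of radius $\sqrt{1+2c}\,r_v$ about $z_v$. No other centre lies in the interior of this polygon, and the discs of the vertices not adjacent to $v$ lie outside it. Hence
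\begin{equation}\label{e:gap}
\dist(D_u,D_v)\ge(\sqrt{1+2c}-1)\,r_v\qquad\text{if }u\ne v,\ u\not\sim v .
\end{equation}
Also, with $c_1=1-(1+2c)^{-1/2}$,
\begin{equation}\label{e:whitney}
c_1|z_v-z_x|\le|\zeta-z_x|\le2|z_v-z_x|\qquad\text{for all }\zeta\in D_v,\ x\ne v .
\end{equation}

\emph{Step 3: paths.}
Put $L=2(1+C_1)/c_1$. Let $x\ne y$ be inner vertices belonging to $\bG$, and let $R=|z_x-z_y|$.

Apply Lemma \ref{l:conn} to $Q=\{|\zeta-z_x|\le R\}$. It gives a path of non-hub vertices from $x$ to $y$ whose discs meet $Q$. Stop it just before its first non-inner vertex, if there is one. Let $v\ne x$ be a vertex of the stopped path. Then $r_v\le|z_v-z_x|\le R/c_1$ by \eqref{e:whitney}, so $|z_{\pi(v)}-z_x|\le LR$ by \eqref{e:edge}. Applying $\pi$ and erasing loops, we obtain:
\begin{enumerate}[(i)]
\item a self-avoiding path in $\bG$ from $x$, ending at $y$ or at distance $n-2$ from $o$, all of whose centres lie within $LR$ of $z_x$.
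\end{enumerate}

Now suppose $R>2C_1r_x$, and let $Q=\{|\zeta-z_x|\ge R\}\cup\{\infty\}$. This set contains $z_y$ and $\infty$, so it meets the boundary of the outer interstice. The three vertices of the outer face are neither hubs nor inner. Lemma \ref{l:conn} gives a path of non-hub vertices from $y$ to one of them, whose discs meet $Q$. Stop it just before its first non-inner vertex.

Let $v$ lie on the stopped path. Then $v\ne x$, and \eqref{e:whitney} gives $|z_v-z_x|\ge R/2>C_1r_x$. By \eqref{e:edge} it follows that $\pi(v)\ne x$, and then that
\[
R/2\le|z_{\pi(v)}-z_x|+C_1r_{\pi(v)}\le(1+C_1)|z_{\pi(v)}-z_x| .
\]
So we obtain:
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item a self-avoiding path in $\bG$ from $y$, ending at distance $n-2$ from $o$, all of whose centres lie at distance at least $R/L$ from $z_x$.
\end{enumerate}

\emph{Step 4: the limit.}
For fixed $v\in V$ and large $n$, the radius $r_v$ lies between $c^{\dg(o,v)}$ and $c^{-\dg(o,v)}$, and $z_v$ is bounded. Along a subsequence, all the discs of $\bG$ converge. Tangencies persist, and \eqref{e:gap} prevents new ones, so the limit is a circle packing of $\bG$. Property (T1) follows from \eqref{e:edge}.

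Fix $x\neq y$. By local finiteness, a subsequence of the paths in (i) converges either to a path ending at $y$ or to an infinite self-avoiding path. This gives (T2). If $\dcp(x,y)>Lr_x$ in the limit, then the paths in (ii) exist for large $n$, and a subsequence converges to an infinite self-avoiding path. This gives (T3).
\end{proof}

\subsection{From the Loewner property to quasisymmetry}

Put $\ell_v=\inf_{w\ne v}\dcp(v,w)\ge r_v$.

\begin{lemma}\label{l:area}
Suppose that a circle packing satisfies (T1).
\begin{enumerate}[(i)]
\item If $\Phi:\bR^2\to\bR$ is $s^{-1}$-Lipschitz and vanishes outside a disc of radius $Ks$, then $v\mapsto\Phi(z_v)$ has energy at most $36DL^2K^2$.
\item Let $L_1=2(L+1)$. For $x\in V$, $s\ge\ell_x$ and integers $k\ge1$,
\[
\Capa\big(\{v:\dcp(x,v)\le s\},\ \{v:\dcp(x,v)\ge L_1^ks\}\big)\le144DL^2/k .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $|\Phi|\le K$. An edge with nonzero gradient has an endpoint $v$ whose centre lies in the given disc. By (T1), the gradient on this edge is at most $2Ls^{-1}(\ell_v\wedge Ks)$ in absolute value. The open discs of radius $(\ell_v\wedge Ks)/2$ about these centres are disjoint and lie in a disc of radius $3Ks/2$. Comparing areas gives $\sum_v(\ell_v\wedge Ks)^2\le9K^2s^2$, and (i) follows.

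(ii) For $0\le j<k$, let $f_j(v)$ be the truncation to $[0,1]$ of $2-\dcp(x,v)/(L_1^js)$. By (i), $\sE(f_j)\le144DL^2$. If $\nabla f_j\neq0$ on an edge, then one endpoint $v$ satisfies $\dcp(x,v)<2L_1^js$. By (T1), and by $s\ge\ell_x$ when $v=x$, both endpoints then lie within $\dcp$-distance $L_1^{j+1}s$ of $x$. So the gradients of the $f_j$ have disjoint supports, and their average gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:qs}]
We show that every tame packing is quasisymmetric. Step 1 is the modulus comparison of \cite{HK}, and Step 2 is a chaining argument in the manner of \cite{TV}. Throughout, $b\ne x$.

\emph{Step 1: for each $\varepsilon>0$ there is $\delta(\varepsilon)>0$ such that $\dcp(x,a)\le\delta(\varepsilon)\dcp(x,b)$ implies $\dg(x,a)\le\varepsilon\,\dg(x,b)$.}

Choose $k$ with $144DL^2/k<\phi(1/\varepsilon)$, and let $\delta(\varepsilon)=L^{-2}L_1^{-k}$. Suppose that the implication fails. Then $a\ne x$, so $s:=L\,\dcp(x,a)\ge\ell_x$ and $\dcp(x,b)>Lr_x$.

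By (T2) there is a finite connected set $E\ni x$ with $\diam E\ge\dg(x,a)$, on which $\dcp(x,\cdot)\le s$. By (T3) there is a finite connected set $F\ni b$ with $\diam F\ge\dg(x,a)$, on which $\dcp(x,\cdot)\ge\dcp(x,b)/L\ge L_1^ks$. Since $\dg(E,F)\le\dg(x,b)<\varepsilon^{-1}\dg(x,a)$, we have $\Capa(E,F)\ge\phi(1/\varepsilon)$. This contradicts Lemma \ref{l:area}(ii).

\emph{Step 2: for each $t>0$ there is $H(t)<\infty$ such that $\dcp(x,a)\le t\,\dcp(x,b)$ implies $\dg(x,a)\le H(t)\dg(x,b)$.}

Put $R=\dcp(x,b)$ and $n=\dg(x,b)$. Partition the closed disc of radius $LtR$ about $z_x$ into $N$ cells of Euclidean diameter at most $\delta(1)R/2$, with $N$ depending only on $L$, $t$ and $\delta(1)$. For every vertex $y$ there is $w\in\{x,b\}$ with $\dcp(y,w)\ge R/2$. So if $z_y$ and $z_{y'}$ lie in one cell, Step 1 gives
\begin{equation}\label{e:cell}
\dg(y,y')\le\dg(y,w)\le\dg(x,y)+n .
\end{equation}

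Let $Z$ be the component of $x$ in $\{v:\dcp(x,v)\le LtR\}$, and consider a finite path in $Z$ starting at $y_0=x$. Given $y_i$, let $y_i'$ be the last vertex of the path in the cell of $y_i$. Let $y_{i+1}$ be its successor, if it has one. The $y_i$ lie in different cells, so the path ends at $y_i'$ for some $i<N$. By \eqref{e:cell}, both $\dg(x,y_i')$ and $\dg(x,y_{i+1})$ are at most $2\dg(x,y_i)+2n$. By induction, $Z\subset B(x,2^{N+1}n)$. In particular $Z$ is finite, so $a\in Z$ by (T2). We may take $H(t)=2^{N+1}$.

\smallskip
By the two steps, the supremum of $\dg(x,a)/\dg(x,b)$ over all triples with $\dcp(x,a)\le t\,\dcp(x,b)$ is finite for each $t$ and tends to $0$ with $t$. It is nondecreasing in $t$, so it is bounded by a homeomorphism of $[0,\infty)$.
\end{proof}

\subsection{The converse for triangulations}

\begin{prop}\label{p:converse}
A triangulation of the plane with a quasisymmetric circle packing has bounded degree, satisfies $\capl$ and is LLC.
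\end{prop}
\begin{proof}
\emph{Degree.} By \eqref{e:qs}, (T1) holds with $L=\eta(1)$. The centres of the neighbours of $v$ lie within $L\ell_v$ of $z_v$, and by (T1) they are at least $\ell_v/L$ apart. So the degree is bounded.

\emph{Capacity.} For $r=1$ the capacity is at most the degree. Let $r>1$, let $Z$ be the set of centres of the vertices of $B(x,r)$, and let $R>0$ be its Euclidean diameter. Given $y\in B(x,r)$ and $w\notin B(x,2r)$, choose $y'\in B(x,r)$ with $\dcp(y,y')\ge R/2$. Since $\dg(y,y')\le2\dg(y,w)$, we get $\dcp(y,w)\ge s:=R/(2\eta(2))$. Lemma \ref{l:area}(i), applied to $\Phi=(1-\dist(\cdot,Z)/s)_+$ with $K=2\eta(2)+1$, gives $\capl$.

\emph{LLC.} We first check that Lemma \ref{l:conn} applies. Fix $o\in V$. By \eqref{e:qs}, as $\dg(o,v)\to\infty$ we have $\dcp(o,v)\to\infty$ and $r_v/\dcp(o,v)\le\eta(1/\dg(o,v))\to0$. So the packing is locally finite.

Draw the edges as segments between centres. Deleting the three vertices of a face leaves $\bG$ connected, and the drawing of what remains is unbounded. That drawing therefore lies outside the Euclidean triangle spanned by the face. Hence these triangles have disjoint interiors, and the two triangles at an edge lie on opposite sides of it. Their union is closed, and its boundary is contained in the discrete set of centres, so the union is $\bR^2$. Each triangle is covered by three discs and their interstice, as required.

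It suffices to verify LLC for $r\ge2$. Let $s=\max_{y\in B(x,r)}\dcp(x,y)$. All discs of vertices in $B(x,r)$ lie within $2s$ of $z_x$. Choose $\lambda\ge1$ with $\eta(1/\lambda)\le1/3$. By \eqref{e:qs}, every vertex outside $B(x,\lambda r)$ has its centre in $Q=\{|\zeta-z_x|\ge3s\}\cup\{\infty\}$. By Lemma \ref{l:conn}, any two such vertices are joined by a path whose discs meet $Q$. This path avoids $B(x,r)$.
\end{proof}

\section{Heat kernel bounds and Harnack inequality}\label{s:main}

We can now state and prove the main results.

\begin{theorem}\label{t:main}
Let $\bG$ have polynomial growth with exponent $d$. Suppose that $\bG$ is quasi-isometric to a bounded degree graph with no $K_h$ minor for some $h$. Then the following are equivalent.
\begin{enumerate}[(a)]
\item $\bG$ satisfies $\HK(d)$.
\item $\bG$ satisfies $\PI(d)$.
\item $\bG$ has the Loewner property.
\end{enumerate}
These conditions imply the next one, and are equivalent to it if $\bG$ is generated by short cycles.
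\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item $\bG$ is LLC and satisfies EHI.
\end{enumerate}
If $\bG$ is planar, then (a)--(c) also imply the last condition. They are equivalent to it if $\bG$ is a triangulation of the plane.
\begin{enumerate}[(a)]
\setcounter{enumi}{4}
\item $\bG$ has a quasisymmetric circle packing.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{p:split}, $\bG$ has the splitting property.

(a) $\Rightarrow$ (b) is Theorem \ref{t:gt}(i), and (b) $\Rightarrow$ (c) is Proposition \ref{p:pi}.

(c) $\Rightarrow$ (a) and (d): Theorem \ref{t:cap} gives $\capl$. Proposition \ref{p:ehi} then gives (d) and \eqref{e:twosided}. Testing \eqref{e:twosided} for $M=2$ with an $r^{-1}$-Lipschitz cutoff function gives $c_2\le Cr^{d-2}$ for all $r\ge1$. Hence $d\ge2$, and Theorem \ref{t:gt}(ii) gives (a).

(d) $\Rightarrow$ (c), when $\bG$ is generated by short cycles: Theorem \ref{t:cap} gives $\capl$, and Proposition \ref{p:dual} applies.

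(c) $\Rightarrow$ (e), when $\bG$ is planar, is Theorem \ref{t:qs}.

(e) $\Rightarrow$ (c), for a triangulation of the plane, follows from Propositions \ref{p:converse} and \ref{p:dual}.
\end{proof}

\begin{theorem}\label{t:tri}
For a triangulation $\bG$ of the plane, the following are equivalent.
\begin{enumerate}[(a)]
\item $\bG$ has a quasisymmetric circle packing.
\item $\bG$ has bounded degree, is LLC and satisfies EHI.
\item $\bG$ has bounded degree and has the Loewner property.
\end{enumerate}
\end{theorem}
\begin{proof}
Propositions \ref{p:converse} and \ref{p:dual} give (a) $\Rightarrow$ (c), and Theorem \ref{t:qs} gives the converse. Under either (b) or (c), Proposition \ref{p:split} and Theorem \ref{t:cap} give $\capl$. Then (b) $\Rightarrow$ (c) follows from Proposition \ref{p:dual}, and (c) $\Rightarrow$ (b) from Proposition \ref{p:ehi}.
\end{proof}

Theorems \ref{t:intro1} and \ref{t:intro2} are contained in these two statements.

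\begin{remark}\label{r:main}
\begin{enumerate}[(i)]
\item Let $\bG$ be as in Theorem \ref{t:main}, and suppose that it is LLC and generated by short cycles. If $\HK(\beta)$ holds for some $\beta$, then EHI holds, and hence so does $\HK(d)$. Comparing return probabilities gives $\beta=d$. Thus two is the only possible spectral dimension for such graphs.
\item The proof of Proposition \ref{p:converse} shows that a quasisymmetric packing of a triangulation of the plane has carrier $\bR^2$. Such a packing is unique up to similarity \cite{Sch}, so it is the packing considered in \cite[Theorem 1.4]{Mur1}.
\item Volume growth was not used in Theorem \ref{t:cap} or Proposition \ref{p:ehi}. So on any bounded degree graph that excludes a finite minor, the Loewner property alone implies EHI and the two-sided bound \eqref{e:twosided}.
\end{enumerate}
\end{remark}

\section{Examples}\label{s:ex}

The graphical snowball and the pentagonal tiling of \cite[Section 7]{Mur1} satisfy the conditions of Theorem \ref{t:main} with $d>2$. The following examples show the role of the hypotheses.

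\begin{example}[The excluded minor]
The lattice $\bZ^3$ has growth exponent $3$. It satisfies $\PI(2)$, hence also $\PI(3)$ and the Loewner property. It satisfies EHI, is LLC and is generated by short cycles. However, both $\capl$ and $\HK(3)$ fail. So the hypothesis on minors cannot be removed from Theorem \ref{t:main}, nor the splitting property from Theorem \ref{t:cap}.
\end{example}

\begin{example}[The exponent]
The lattice $\bZ^2$ satisfies $\PI(\beta)$ for every $\beta\ge2$, but satisfies $\HK(\beta)$ only for $\beta=2$. So when $\beta>d$, the capacity bound in the resistance conjecture is needed even for planar graphs.
\end{example}

\begin{example}[Large faces]
The graph $\bZ$ has a quasisymmetric packing by equal discs along a line, and it fails $\PI(1)$. So (e) does not imply (b) in Theorem \ref{t:main} for general planar graphs.
\end{example}

\begin{example}[Linear local connectivity]
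Take a periodically triangulated half-infinite cylinder and cap its boundary circle. This is a triangulation of the plane that is quasi-isometric to a half-line, so it satisfies EHI by \cite{Del}. Balls of a fixed radius, arbitrarily far from the cap, separate the cap from infinity. The graph is therefore not LLC, and it has no quasisymmetric circle packing. So LLC cannot be removed from Theorem \ref{t:intro2}.
\end{example}

\end{document}
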